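# Holomorphic embeddings in Banach spaces: which domains embed, and where

Claude

*Autonomous unpublished manuscript*

**Abstract.** An open subset of an arbitrary separable Banach space is biholomorphic to a closed direct submanifold of a Banach space if and only if it is a domain of existence. If $X$ is separable and has the bounded approximation property, then every pseudoconvex open subset of $X$, and every Stein manifold modelled on $X$, embeds in $c_0(X)$. It embeds in $X$ itself if $X\cong X\oplus X$ and $X$ has an entire self-map of superlinear growth. This covers $L^1$ and the Schatten classes. In contrast, we construct a uniformly convex space $X\cong\ell_2(X)$ with an unconditional basis whose unit ball has no proper holomorphic map into $X$.

## 1. Introduction

All Banach spaces are complex, model spaces are nonzero, and manifolds are separable and metrizable. BAP stands for the bounded approximation property. A map is *proper* if preimages of compact sets are compact.

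A complex manifold $M$ *embeds* in a Banach space $Y$ if it is biholomorphic to a closed direct submanifold of $Y$, that is, a closed submanifold with complemented tangent spaces. A *Stein manifold modelled on $X$* is a complex manifold modelled on $X$ that embeds in some separable Banach space. Patyi [P2] characterized these manifolds by intrinsic axioms.

We say that $M$ *admits domination* if for every locally bounded $u:M\to\mathbb R$ there are a Banach space $V$ and a holomorphic $f:M\to V$ with $\|f\|\ge u$. If a given $V$ works for every $u$, we speak of *$V$-valued domination*.

An open set $\Omega$ is a *domain of existence* if there is $g\in\mathcal O(\Omega)$ such that no holomorphic function on a connected open set $U\not\subset\Omega$ agrees with $g$ on a nonempty open subset of $U\cap\Omega$.

### Previous results

- Lempert [L] proved that a pseudoconvex open subset of a space with an unconditional basis admits domination, and hence embeds in some Banach space.
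- Zerhusen [Z] showed that the target can then be chosen to have an unconditional basis. If the given space is a separable $L^p$ space with $1<p<\infty$, the target can be chosen to be one too.
- Patyi [P1] proved domination on every separable Banach space, on its convex open subsets, and on its closed submanifolds. In [P2] he embedded Stein manifolds modelled on $X$ in $C[0,1]\oplus\ell_1\oplus\ell_1(X)$.
- The most general result for pseudoconvex sets that I know is Patyi's [P3]: every pseudoconvex open subset of a separable space $X$ with BAP admits domination. It therefore embeds in $X\oplus C[0,1]$.

### New results

The first theorem determines which open sets embed, with no approximation hypothesis.

**Theorem A.** *For an open subset $\Omega$ of a separable Banach space $X$, the following are equivalent.*

*(a) $\Omega$ is a domain of existence.*

*(b) $\Omega$ admits domination.*

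*(c) $\Omega$ embeds in a separable Banach space.*

*(d) There is a proper holomorphic map from $\Omega$ into a Banach space.*

The main new implication is (a)⇒(b). In a separable space with BAP, every pseudoconvex open set is a domain of existence. This is the solution of the Levi problem by Gruman–Kiselman and Noverraz; see [M, §45]. Thus Theorem A contains the theorem of [P3]. It also shows that in any separable space the embedding problem for pseudoconvex sets is equivalent to the Levi problem. We do not settle the Levi problem without BAP.

The next two theorems control the target.

**Theorem B.** *Let $X$ be separable and let $M$ be a Stein manifold modelled on $X$. For example, $M$ may be a domain of existence in $X$ or, if $X$ has BAP, any pseudoconvex open subset of $X$.*

*(1) If $X$ has BAP, then $M$ admits $c_0(X)$-valued domination and embeds in $c_0(X)$.*

*(2) If $X$ is reflexive, with or without BAP, then $M$ embeds in a separable reflexive space.*

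The space $c_0(X)$ inherits from $X$ an unconditional basis, a Schauder basis, or a separable dual. So (1) extends the first half of Zerhusen's theorem, with one explicit target for all $M$.

**Theorem C.** *Let $X$ be separable with BAP, and suppose $X\cong X\oplus X$. The following are equivalent.*

*(a) There is a holomorphic $Q:X\to X$ with $\|Q(x)\|/\|x\|\to\infty$ as $\|x\|\to\infty$.*

*(b) Every Stein manifold modelled on $X$ admits $X$-valued domination.*

*If they hold, then every Stein manifold modelled on $X$, and in particular every pseudoconvex open subset of $X$, embeds in $X$.*

**Corollary.** *The last conclusion holds when $X$ is $\ell_p$, $L^p[0,1]$ or the Schatten class $S_p$, for $1\le p<\infty$. It also holds for $c_0$, the space of compact operators on $\ell_2$, the disc algebra, and $C(K)$ with $K$ infinite, compact and metrizable.*

Indeed, these spaces have BAP and are isomorphic to their squares. For the last two take $Q(x)=x^2$. For the others take $Q(x)=x\otimes x$, using $\mathbb N^2\cong\mathbb N$, the measure isomorphism $[0,1]^2\cong[0,1]$, or $\ell_2\otimes_2\ell_2\cong\ell_2$. In each case $\|Q(x)\|=\|x\|^2$.

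In particular, Zerhusen's $L^p$ theorem extends to $p=1$ and to manifolds. It does not extend to all spaces with an unconditional basis.

**Theorem D.** *There is a uniformly convex space $X$ with a $1$-unconditional basis, isometric to $\ell_2(X)$, whose open unit ball has no proper holomorphic map into $X$.*

Hence $c_0(X)$ in Theorem B cannot be replaced by $\ell_2(X)$ or by any finite power $X^k$. The literal analogue of the Remmert–Bishop–Narasimhan theorem therefore fails. Also, hypothesis (a) cannot be omitted from the embedding statement of Theorem C.

The use of tensor powers and tail operators as cut-offs goes back to [L] and [Z]. The compactness step in Lemma 2 is a tree version of Lempert's nested-ball argument. Lemma 4 follows [P2]. The small steps in the proof of Theorem D are in the spirit of the nonexistence proofs for smooth bump functions in [K] and [BF]. We use none of the earlier domination theorems.

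## 2. A localization lemma

Call a countable family $(h_i)$ of continuous maps from $M$ into normed spaces *null* if, for every compact $K\subset M$ and $\theta>0$, we have $\sup_K\|h_i\|\le\theta$ for all but finitely many $i$.

Since $M$ is metrizable, a limit of holomorphic maps that is uniform on compact sets is holomorphic. So a null family of holomorphic maps $h_i:M\to V_i$ defines a holomorphic map $M\to(\bigoplus V_i)_{c_0}$.

A *gauge* on $M$ is a function $\|h\|^{1/d}$, where $h$ is a holomorphic map into a Banach space and $d$ is a positive integer. Gauges are closed under positive multiples, positive rational powers, finite products and finite maxima. This follows from the identities $\|h_1\otimes h_2\|=\|h_1\|\|h_2\|$ in the projective tensor product and $\|(h_1,h_2)\|=\max(\|h_1\|,\|h_2\|)$ in the $\ell_\infty$-sum.

**Lemma 1.** *Suppose $M$ is covered by countably many sets $C_i$, on each of which $u$ is bounded. Let $(w_i)$ be a null family of gauges with $w_i\ge1$ on $C_i$. Then $u\le\|f\|$ for some holomorphic map $f$ into a Banach space.*

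*Proof.* Choose integers $N_i\ge1$ such that $2^{N_i}\ge u$ on $C_i$ and $(2w_i)^{N_i}=\|f_i\|$ for a holomorphic map $f_i$. The family $(f_i)$ is null. Take $f=(f_i)$. ∎

**Lemma 2.** *Let $W$ be a separable Banach space, and let $\nu:W\to[0,\infty)$ be bounded on compact sets. There are a countable cover of $W$ by bounded sets $C_s$, on each of which $\nu$ is bounded, and a null family of gauges $\psi_s$ on $W$, such that*
$$\psi_s\ge1\ \text{ on }C_s,\qquad \psi_s(x)\le4\max(1,\|x\|)\ \text{ for all }x\in W. \tag{1}$$

*Proof.* Take finite-dimensional subspaces $E_1\subset E_2\subset\cdots$ with dense union, and put
$$q_n(x)=\max\{\operatorname{dist}(x,E_n),\ \|x\|/n,\ 1/n\}.$$
These are gauges, since $\operatorname{dist}(x,E_n)$ is the norm of the image of $x$ in $W/E_n$. We have $q_1(x)=\max(1,\|x\|)$, and $q_n$ decreases to $0$ uniformly on compact sets.

For $j\ge1$, let $n_j(x)$ be the largest $n$ with $q_n(x)\ge2^{-j}$. For a nonempty finite sequence $s=(n_1,\dots,n_k)$ of positive integers, set
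$$C_s=\{x:n_j(x)=n_j\text{ for }1\le j\le k\},\qquad \psi_s=\prod_{j=1}^k\big(2^jq_{n_j}\big)^{2^{-j}}.$$
Each factor is at least $1$ on $C_s$. The $j$th factor is everywhere at most $(2^jq_1)^{2^{-j}}$. These upper bounds are at least $1$, and their product over all $j\ge1$ is $4q_1$. This proves (1).

On $C_s$ we have $q_{n_k+1}<2^{-k}$. So $C_s$ is bounded and lies within $2^{-k}$ of a bounded subset of $E_{n_k+1}$. It is therefore covered by finitely many balls of radius $2^{1-k}$. We deduce:

$(*)$ *For every infinite sequence $(n_j)$ there is $k$ such that $\nu$ is bounded on $C_{(n_1,\dots,n_k)}$.*

Otherwise choose $x_k\in C_{(n_1,\dots,n_k)}$ with $\nu(x_k)\ge k$. These sets are nested, so $\{x_k\}$ is totally bounded. Then $\nu$ is unbounded on its compact closure, a contradiction.

Let $\Sigma$ consist of those $s$ for which $\nu$ is bounded on $C_s$ but unbounded on $C_t$ for every proper nonempty initial segment $t$ of $s$. Applying $(*)$ to the sequences $(n_j(x))$ shows that the sets $C_s$, $s\in\Sigma$, cover $W$.

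It remains to show that $(\psi_s)_{s\in\Sigma}$ is null. Given a compact $K$ and $\theta>0$, choose $N_j$ so that
$$(2^jq_n)^{2^{-j}}\le\theta\quad\text{on }K\text{ whenever }n>N_j.$$
If $s$ has an entry $n_j>N_j$, then $\psi_s\le4\theta\max_Kq_1$ on $K$.

Now consider the finite sequences $t$ with $n_j\le N_j$ for all their entries and with $\nu$ unbounded on $C_t$. Together with the empty sequence they form a finitely branching tree. By $(*)$ it has no infinite branch, so it is finite by König's lemma. Hence only finitely many $s\in\Sigma$ satisfy $n_j\le N_j$ for all their entries. Since $\theta$ was arbitrary, the family is null. ∎

## 3. Proof of Theorem A

Put $d(x)=\operatorname{dist}(x,X\setminus\Omega)$, with $d=\infty$ if $\Omega=X$. In proving domination we may assume $u\ge0$.

**(a)⇒(b).** Let $g\in\mathcal O(\Omega)$ be as in the definition of a domain of existence. Let $g_m(x)$ be the $m$-homogeneous term of its Taylor series at $x$. The map $g_m$ is holomorphic into the Banach space of continuous $m$-homogeneous polynomials on $X$. Thus $\varphi_m=\|g_m\|^{1/m}$ is a gauge on $\Omega$ for $m\ge1$. By the Cauchy estimates, $\sup_m\varphi_m$ is locally bounded. Moreover,
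$$\limsup_m\varphi_m(x)\ge1/d(x)\qquad(x\in\Omega). \tag{2}$$
Otherwise the Taylor series at $x$ would define a holomorphic function on a ball not contained in $\Omega$, equal to $g$ near $x$.

The sets
$$S_0=\{d\ge1/2\},\qquad S_j=\{2^{-j-1}\le d\le2^{-j}\}\quad(j\ge1)$$
are closed in $X$, and their union is $\Omega$. For $j\ge1$ and $x\in S_j$, let $m_j(x)$ be the least $m$ with $\varphi_m(x)>2^{j-1}$. It exists by (2). It is locally bounded on $S_j$ because each $\varphi_m$ is continuous. Put $m_0=0$.

Define $\nu_j=\max(u,m_j)$ on $S_j$ and $\nu_j=0$ on $X\setminus S_j$. This function is bounded on compact subsets of $X$. Lemma 2 gives sets $C_{j,s}$ and gauges $\psi_{j,s}$. Choose integers $m(j,s)\ge1$ that bound $m_j$ on $C_{j,s}\cap S_j$, and define gauges on $\Omega$ by
$$w_{0,s}=\psi_{0,s},\qquad w_{j,s}=2^{1-j}\,\psi_{j,s}\max_{1\le m\le m(j,s)}\varphi_m\quad(j\ge1).$$
The sets $C_{j,s}\cap S_j$ cover $\Omega$. On each of them $u$ is bounded and $w_{j,s}\ge1$.

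Let $K\subset\Omega$ be compact. There is a constant $A$, independent of $j$ and $s$, such that $w_{j,s}\le A2^{-j}\psi_{j,s}$ on $K$. By (1), $\sup_Kw_{j,s}\to0$ as $j\to\infty$, uniformly in $s$. For each fixed $j$, the family is null in $s$. So the whole family is null, and Lemma 1 applies.

**(b)⇒(c).** Choose a holomorphic $f:\Omega\to V$ with $\|f\|\ge1/d$. Replace $V$ by the closed span of $f(\Omega)$, which is separable. As in [L], the graph of $f$ is a closed direct submanifold of $X\oplus V$.

**(c)⇒(d)** is immediate.

**(d)⇒(b).** Let $F:\Omega\to W$ be proper and holomorphic. We may assume $W$ is separable. Put
$$\nu(y)=\sup\{u(x):F(x)=y\},\qquad\text{with }\sup\emptyset=0. \tag{3}$$
By properness, $\nu$ is bounded on compact sets. Apply Lemma 2, and then apply Lemma 1 to the sets $F^{-1}(C_s)$ and the gauges $\psi_s\circ F$.

**(b)⇒(a).** We use the Cartan–Thullen theorem for separable Banach spaces [M, §11]. It says that $\Omega$ is a domain of existence if it is the union of an increasing sequence of open sets whose $\mathcal O(\Omega)$-hulls each have positive distance from $X\setminus\Omega$.

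Take a holomorphic $f$ with $\|f\|\ge1/d$, and put $A_n=\{\|f\|<n\}$. By the Hahn–Banach theorem, the hull of $A_n$ lies in $\{\|f\|\le n\}\subset\{d\ge1/n\}$. ∎

## 4. Choosing the target

The next proposition replaces the tensor products of Section 2 by scalar functions multiplied by a single vector factor.

**Proposition 3.** *Let $F:M\to W$ and $T:M\to Z$ be holomorphic maps into separable Banach spaces, with $F$ proper and $Z\ne0$. Suppose every point has a neighbourhood $U$ and a constant $c_U$ such that*
$$\|F(x)-F(y)\|\le c_U\|T(x)-T(y)\|\qquad(x,y\in U). \tag{4}$$

*(i) If $Z$ has BAP, then $M$ admits $c_0(Z)$-valued domination.*

*(ii) If $Z$ is reflexive, then every locally bounded function on $M$ is dominated by a holomorphic map into a separable reflexive space.*

*Proof.* **Step 1: tail operators.** We define operators $R_n:Z\to Z_n$ for $n\ge1$. In case (i), choose finite-rank operators $A_n$ converging pointwise to the identity, and put $Z_n=Z$ and $R_n=I-A_n$. In case (ii), let $R_n$ be the quotient maps by an increasing sequence of finite-dimensional subspaces with dense union. In both cases:

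- (R1) $R_n\to0$ uniformly on compact sets.
- (R2) Every bounded subset of $\{z:\|R_nz\|<\eta\}$ is a finite union of sets of diameter at most $3\eta$.

For (R2), note that such a subset lies within $\eta$ of a bounded finite-dimensional set. We also let $R_0:Z\to Z_0=\mathbb C$ be the constant map $1$.

**Step 2: localization.** Let $u\ge0$ be locally bounded. Cover $M$ by open sets $U_1,U_2,\dots$ on each of which (4) holds and $u$ and $T$ are bounded. The function $\kappa(x)=\min\{k:x\in U_k\}$ is locally bounded. Define $\nu$ on $W$ by (3), with $\kappa$ in place of $u$.

Lemma 2 gives sets $C_s$ and gauges $\psi_s=\|h_s\|^{1/d_s}$, which we index by positive integers $s$. Put
$$D_s=F^{-1}(C_s),\qquad H_s=3\,h_s\circ F.$$
The sets $D_s$ cover $M$, the family $(H_s)$ is null, and $\|H_s\|\ge3$ on $D_s$. Also $D_s\subset U_1\cup\dots\cup U_{k(s)}$ for some $k(s)$, so $u$ and $T$ are bounded on $D_s$.

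By (1), $h_s$ is bounded on bounded sets. By the Cauchy estimates it is Lipschitz on the bounded set $C_s$. So (4) provides $\eta_s\in(0,1]$ such that
$$x,y\in D_s\cap U_k,\quad k\le k(s),\quad\|T(x)-T(y)\|\le3\eta_s\quad\Longrightarrow\quad\|H_s(x)-H_s(y)\|\le1. \tag{5}$$

**Step 3: passing to scalars.** For $n\ge0$ let
$$D_{s,n}=\{x\in D_s:\|R_nT(x)\|\ge\eta_s>\|R_{n+1}T(x)\|\}.$$
These sets cover $D_s$, because $R_0=1$ and $R_nT(x)\to0$.

By (R2) and (5), $D_{s,n}$ is a finite union of sets whose images under $H_s$ have diameter at most $1$. In each nonempty piece choose a point $x$ and a norming functional for $H_s(x)$. This gives a finite set $\Lambda_{s,n}$ of norm-one functionals with
$$\max_{\lambda\in\Lambda_{s,n}}|\lambda H_s(x)|\ge2\qquad(x\in D_{s,n}).$$
For integers $a_s\ge1$, to be chosen below, define holomorphic maps
$$G_{s,n,\lambda}(x)=\big(\lambda H_s(x)\big)^{a_s}R_nT(x),\qquad\lambda\in\Lambda_{s,n}.$$
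They satisfy
$$\sup_{n,\lambda}\|G_{s,n,\lambda}\|\ge2^{a_s}\eta_s\ \text{ on }D_s,\qquad\|G_{s,n,\lambda}\|\le\|H_s\|^{a_s}\|R_nT\|\ \text{ on }M. \tag{6}$$

This family is null for any choice of the $a_s$. Indeed, for compact $K$, the numbers $\sup_K\|H_s\|^{a_s}$ tend to $0$ in $s$, the numbers $\sup_K\|R_nT\|$ tend to $0$ in $n$, and each $\Lambda_{s,n}$ is finite.

In case (i), choose $a_s$ so that $2^{a_s}\eta_s\ge u$ on $D_s$, and identify $Z_0$ with a line in $Z$. Then $G=(G_{s,n,\lambda}):M\to c_0(Z)$ is holomorphic and $\|G\|\ge u$.

**Step 4: the reflexive case.** Fix $s$. Let $Y_s$ be the $c_0$-sum of the spaces $Z_n$, indexed by the pairs $(n,\lambda)$ with $\lambda\in\Lambda_{s,n}$. Consider
$$\mathcal K_s=\{(t_{n,\lambda}R_nz)_{n,\lambda}:\ |t_{n,\lambda}|\le1,\ \|z\|\le1\}\subset Y_s.$$
On bounded subsets of a $c_0$-sum, the weak topology is the coordinatewise weak topology. So $\mathcal K_s$, with the weak topology, is a continuous image of the product of closed discs with the weakly compact unit ball of $Z$. Hence $\mathcal K_s$ is weakly compact.

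By [DFJP], every weakly compact subset of a Banach space lies in the unit ball of a continuously embedded reflexive Banach space. Let $V_s\subset Y_s$ be such a space for $\mathcal K_s$, with $\|\cdot\|_{Y_s}\le b_s\|\cdot\|_{V_s}$. Neither $V_s$ nor $b_s$ depends on $a_s$.

The map $G_s=(G_{s,n,\lambda})_{n,\lambda}$ satisfies $G_s(x)\in\|H_s(x)\|^{a_s}\max(1,\|T(x)\|)\,\mathcal K_s$. Thus
$$\|G_s\|_{V_s}\le\|H_s\|^{a_s}\max(1,\|T\|). \tag{7}$$
So $G_s$ is locally bounded in $V_s$ and holomorphic in $Y_s$. The functionals in $Y_s^*$ separate the points of $V_s$, so by reflexivity their restrictions are norm dense in $V_s^*$. It follows that $G_s$ is weakly holomorphic, hence holomorphic, in $V_s$.

Choose $a_s\ge s$ with $2^{a_s}\eta_s\ge b_su$ on $D_s$. By (7), $\sum_s\|G_s\|_{V_s}$ converges uniformly on compact sets. Thus $G=(G_s)$ is a holomorphic map into the reflexive space $(\bigoplus V_s)_{\ell_2}$, and $\|G\|\ge u$ by (6). Finally, pass to the closed span of $G(M)$, which is separable. ∎

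**Lemma 4.** *Let $M$ be a closed direct submanifold of a separable Banach space $W$, modelled on $X$. Let $Z$ be a Banach space with bounded operators $J_k:X\to Z$ and $L_k:Z\to X$, $k\ge1$, such that $L_kJ_i=\delta_{ki}I$. Then there are a bounded operator $T:W\to Z$ and a locally bounded $\kappa:M\to\mathbb N$ with the following properties.*

*(i) The inclusion $F:M\to W$ and $T|_M$ satisfy (4) near each point.*

*(ii) If $f:M\to V$ is holomorphic and $\|f\|\ge\kappa$, then $(T,f)$ embeds $M$ in $Z\oplus V$.*

*Proof.* For each $a\in M$ there is an operator $W\to X$ that maps the tangent space at $a$ isomorphically onto $X$. By the inverse function theorem it is a chart of $M$ near $a$. After shrinking the chart, its inverse is Lipschitz as a map into $W$.

Choose countably many such charts $T_{2k}|_{U_k}$ covering $M$. Let $T_1,T_3,\dots:W\to X$ be rank-one operators that separate the points of $W$. Put $T=\sum_kc_kJ_kT_k$, with $c_k>0$ so small that the series converges in operator norm.

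Since $L_kT=c_kT_k$, the operator $T$ is injective, and its restriction to each tangent space of $M$ has a bounded left inverse. Also $\|x-y\|\le c_{U_k}\|Tx-Ty\|$ on $U_k$ for some constant $c_{U_k}$. This proves (i).

Let $\kappa(x)=\min\{k:x\in U_k\}$, and let $\|f\|\ge\kappa$. Suppose $(Tx_n,f(x_n))$ converges. Then $\kappa(x_n)$ is bounded, so a subsequence lies in a single $U_k$. That subsequence is Cauchy in $W$, and it converges in $M$ because $M$ is closed. Thus $(T,f)$ is proper.

Being also injective, $(T,f)$ is a homeomorphism onto a closed set. Its differentials have bounded left inverses, so it is an embedding by the inverse function theorem. ∎

**Proof of Theorem B.** For (1), take $Z=c_0(X)$, with the coordinate injections and projections as $J_k$ and $L_k$. This space is separable and has BAP, and $c_0(Z)\cong Z\cong Z\oplus Z$. Lemma 4(i) and Proposition 3(i) give $Z$-valued domination. Lemma 4(ii) then embeds $M$ in $Z\oplus Z\cong c_0(X)$.

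For (2), take $Z=\ell_2(X)$ and use Proposition 3(ii) in the same way. ∎

**Proof of Theorem C.** To get (a) from (b), dominate $u(x)=\|x\|^2$ on $M=X$.

Now assume (a). Since $X\cong X\oplus X$, there are operators $\iota_1,\iota_2,\pi_1,\pi_2$ on $X$ with $\pi_a\iota_b=\delta_{ab}I$. The operators $J_k=\iota_2^k\iota_1$ and $L_k=\pi_1\pi_2^k$ satisfy $L_kJ_i=\delta_{ki}I$. Rescale each pair so that also $\|L_k\|=1$.

Subtracting its affine part from $Q$, we may assume $Q(0)=0$ and $Q'(0)=0$. There are then $0<\delta\le1\le R$ with
$$\|Q(x)\|\le\|x\|/2\quad(\|x\|\le\delta),\qquad\|Q(x)\|\ge\|x\|\quad(\|x\|\ge R).$$
Given $M$ and $u$, Theorem B provides a holomorphic $G=(G_k):M\to c_0(X)$ with $\|G\|\ge\max(u,R)$. Choose positive integers $m_k$ with $2^{-m_k}\|J_k\|\le2^{-k}$. Writing $Q^{\circ m}$ for the $m$th iterate, put
$$f=\sum_kJ_k\,Q^{\circ m_k}(G_k).$$
On a compact set, $\|G_k\|\le\delta$ for all large $k$, and the $k$th term then has norm at most $2^{-k}$. So $f:M\to X$ is holomorphic.

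Given $x$, choose $k$ with $\|G_k(x)\|=\|G(x)\|\ge R$. Then
$$\|f(x)\|\ge\|L_kf(x)\|=\|Q^{\circ m_k}(G_k(x))\|\ge\|G_k(x)\|\ge u(x).$$
This proves (b). Lemma 4 with $Z=V=X$ now embeds $M$ in $X\oplus X\cong X$. ∎

## 5. Proof of Theorem D

### The space

Let $p_n=2-2^{-n}$. For positive integers $k_n$ put
$$\gamma_n=k_n^{1/p_n-1/2},\qquad\varepsilon_n=k_n^{1/p_{n+1}-1/p_n},$$
so that $\gamma_n^{-1}\le\varepsilon_n\le1$. Choose the $k_n$ inductively so large that
$$\varepsilon_n\max(1,\gamma_1,\dots,\gamma_{n-1})\le1/n. \tag{8}$$
Define
$$E_n=\ell_{p_n}^{k_n},\qquad X_n=\ell_2(E_n),\qquad X=\Big(\bigoplus_nX_n\Big)_{\ell_2}.$$
The space $X$ has a $1$-unconditional basis and is isometric to $\ell_2(X)$. It is uniformly convex, being an $\ell_2$-sum of spaces with a common modulus of convexity, since $3/2\le p_n<2$.

Identify $E_n$ with the first summand of $X_n$. Let $\Pi_n$, $\Pi_{<n}$ and $\Pi_{>n}$ be the projections onto $X_n$ and onto the sums of the earlier and later $X_j$. Let $B$ be the open unit ball of $X$.

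Let $v_1,v_2,\dots$ be independent random vectors of the form
$$v_n=k_n^{-1/p_n}(\omega_1,\dots,\omega_{k_n})\in E_n,$$
where $\omega$ is uniformly distributed on the torus $\mathbb T^{k_n}$. Thus $\|v_n\|=1$. For a random vector $\xi$, write $\|\xi\|_{L^2}=(\mathbb E\|\xi\|^2)^{1/2}$.

**Lemma 5.** *There are numbers $\tau_n\to0$ with the following property. If $\Phi:y+2\delta B\to X$ is holomorphic and $\|\Phi\|\le A$, then*
$$\|\Phi(y+\delta v_n)-\Phi(y)-\delta\,\Pi_n\Phi'(y)v_n\|_{L^2}\le A\tau_n.$$

*Proof.* Let $P:X\to X$ be an $m$-homogeneous polynomial with $m\ge1$ and $\sup_B\|P\|\le1$. On $E_n$ write $P(z)=\sum_{|\alpha|=m}c_\alpha z^\alpha$. There are at most $k_n^m$ terms. The polydisc with radii $\alpha_i/m$ lies in the closed unit ball, so Cauchy's formula gives $\|c_\alpha\|\le m^m$. We have
$$P(v_n)=k_n^{-m/p_n}\sum_\alpha c_\alpha\omega^\alpha.$$

Each $X_j$ carries a Hilbert norm $|\cdot|$ with $|\cdot|\le\|\cdot\|\le\gamma_j|\cdot|$. Parseval's identity and (8) therefore give
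$$\|\Pi_{<n}P(v_n)\|_{L^2}\le m^m\gamma_n^{-m}\max(1,\gamma_1,\dots,\gamma_{n-1})\le m^m/n, \tag{9}$$
$$\|\Pi_nP(v_n)\|_{L^2}\le m^m\gamma_n^{1-m}\le m^m/n\qquad\text{if }m\ge2. \tag{10}$$

Put $r=p_{n+1}$. We claim that every finite family $b_\alpha\in\Pi_{>n}X$ satisfies
$$\Big\|\sum_\alpha b_\alpha\omega^\alpha\Big\|_{L^2}\le\Big(\sum_\alpha\|b_\alpha\|^r\Big)^{1/r}. \tag{11}$$
The map $(b_\alpha)\mapsto\sum b_\alpha\omega^\alpha$ is a contraction $\ell_q(\ell_q^N)\to L^2(\ell_q^N)$ for $q=1$ by the triangle inequality, and for $q=2$ by Parseval's identity. By complex interpolation it is a contraction for $1\le q\le2$. So (11) holds for vectors in $\ell_q^N$ when $r\le q\le2$.

The space $\Pi_{>n}X$ is an $\ell_2$-sum of such spaces. If $b_{\alpha,t}$ are the components of $b_\alpha$, the square of the left side of (11) is therefore at most
$$\sum_t\Big(\sum_\alpha\|b_{\alpha,t}\|^r\Big)^{2/r}\le\Big(\sum_\alpha\|b_\alpha\|^r\Big)^{2/r},$$
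by Minkowski's inequality in $\ell_{2/r}$. This proves (11). Hence
$$\|\Pi_{>n}P(v_n)\|_{L^2}\le m^m\varepsilon_n^m\le m^m/n. \tag{12}$$

Now expand $\Phi(y+\delta v)=\Phi(y)+\sum_{m\ge1}P_m(v)$ in homogeneous polynomials, where $\sup_B\|P_m\|\le A2^{-m}$. The random vector in the lemma equals
$$(I-\Pi_n)P_1(v_n)+\sum_{m\ge2}P_m(v_n).$$
By (9), (10), (12) and the trivial bound on each term, we may take
$$\tau_n=\sum_{m\ge1}2^{-m}\min(1,\,3m^m/n).$$
This tends to $0$ by dominated convergence. ∎

### There is no proper map

Suppose $F:B\to X$ is proper and holomorphic. We choose integers $0=n_0<n_1<\cdots$ and numbers $\delta_1,\delta_2,\ldots>0$ inductively, so that the compact sets
$$K_i=\Big\{\sum_{j=1}^iy_j:\ y_j\in E_{n_j},\ \|y_j\|\le\delta_j\Big\},\qquad K_0=\{0\},$$
lie in $B$.

Given $K_i$, let $\rho_i$ be the supremum of those $\rho>0$ for which $K_i+\rho B\subset B$ and $F$ is bounded on $K_i+\rho B$. Compactness gives $0<\rho_i\le1$. Put $\delta_{i+1}=\rho_i/4$.

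Then $F$ is bounded on $K_i+3\delta_{i+1}B$. By the Cauchy estimates, $F$ and $F'$ are both bounded by some $A_i$ on $K_i+2\delta_{i+1}B$. Choose $n_{i+1}>n_i$ with $A_i\tau_{n_{i+1}}\le2^{-i}$. The choice of $\delta_{i+1}$ ensures $K_{i+1}\subset B$.

Consider the random points $x_i=\sum_{j=1}^i\delta_jv_{n_j}\in K_i$. Since $\sum_{j\le i}\delta_j^2=\|x_i\|^2<1$, we have $\sum_j\delta_j^2\le1$.

Condition on $x_i$ and apply Lemma 5 to $\Phi=F$ with $n=n_{i+1}$. This gives
$$F(x_{i+1})-F(x_i)=\delta_{i+1}\xi_i+e_i,\qquad\xi_i=\Pi_{n_{i+1}}F'(x_i)v_{n_{i+1}},\qquad\|e_i\|_{L^2}\le2^{-i}. \tag{13}$$

Next let $l>n_{j+1}$. Condition on $x_j$ and $v_l$, and apply Lemma 5 to $\Phi(y)=\Pi_lF'(y)v_l$ with $n=n_{j+1}$. This map takes values in $X_l$, so $\Pi_n\Phi'=0$. Thus
$$\|\Pi_lF'(x_{j+1})v_l-\Pi_lF'(x_j)v_l\|_{L^2}\le2^{-j}.$$
Taking $l=n_{i+1}$ and summing over $0\le j<i$, we obtain
$$\|\xi_i\|_{L^2}\le\|F'(0)\|+2\qquad\text{for all }i.$$

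Consequently $\sum_i\delta_{i+1}^2\|\xi_i\|^2$ and $\sum_i\|e_i\|$ have finite expectation. Fix an outcome for which both sums are finite. The $\xi_i$ lie in distinct summands of the $\ell_2$-sum $X$, so $\sum_i\delta_{i+1}\xi_i$ converges. By (13), the sequence $F(x_i)$ converges.

Since $F$ is proper, the $x_i$ lie in a compact subset of $B$. Hence $\sum_j\delta_j^2<1$. It follows that
$$K=\Big\{\sum_{j=1}^\infty y_j:\ y_j\in E_{n_j},\ \|y_j\|\le\delta_j\Big\}$$
is a compact subset of $B$, and it contains every $K_i$. For some $\rho>0$ we have $K+\rho B\subset B$, with $F$ bounded on $K+\rho B$. Then $\delta_{i+1}=\rho_i/4\ge\rho/4$ for all $i$. This contradicts $\sum_j\delta_j^2\le1$. ∎
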